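\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}

\title{The minimum number of permutation-twisted dot products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\K$ be a field of characteristic $p$, where we put $p=\infty$ in characteristic $0$, and let $\{a_1,\ldots,a_n\}$ and $\{b_1,\ldots,b_n\}$ be $n$-element subsets of $\K$. We prove that if $n$ exceeds an absolute constant, then the sums $\sum_{i=1}^n a_ib_{\pi(i)}$, with $\pi$ a permutation, take at least $\min\{p,\binom{n+1}{3}+1\}$ different values. Equality holds for a pair of arithmetic progressions, and every other pair gives at least $\min\{p,\binom{n+1}{3}+n\}$ values. This is the exact form of the $\Omega(n^3)$ bounds of Carpenter, Defant, and Kravitz and of Pohoata, and it extends them to positive characteristic. We also prove a conjecture of Carpenter, Defant, and Kravitz on twisted products of more than two vectors.
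\end{abstract}

\maketitle

\section{Introduction}

Let $\K$ be a field. Throughout, $p$ denotes the characteristic of $\K$ if this is positive, and $p=\infty$ otherwise. For $n$-element subsets $A=\{a_1,\ldots,a_n\}$ and $B=\{b_1,\ldots,b_n\}$ of $\K$, let
$$\cS(A,B):=\left\{\sum_{i=1}^n a_ib_{\pi(i)}:\pi\in\mathfrak S_n\right\}$$
be the set of their \emph{permutation-twisted dot products}. Over the reals, the anticoncentration of these sums for a random $\pi$ has been studied by Do, Nguyen, Phan, Tran, and Vu \cite{DNPTV}, by Hunter, Pohoata, and Zhu \cite{HPZ}, and by Berger, Berkowitz, Devlin, and Vu \cite{BBDV}. The first two of these papers imply that $|\cS(A,B)|\geq n^{5/2-o(1)}$. Carpenter, Defant, and Kravitz \cite{CDK} proved that $|\cS(A,B)|\geq cn^3$ in every field of characteristic $0$, for an unspecified constant $c>0$, and Pohoata \cite{Poh} independently proved this for $\K=\mathbb R$.

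The natural candidate for an extremal example is $A=B=[n]$, which has $\binom{n+1}{3}+1$ twisted dot products when $n\geq4$. Our main theorem confirms this candidate for all large $n$, in every characteristic, and also gives the next smallest value.

\begin{theorem}\label{thm:main}
There is an absolute constant $n_0$ with the following property. Let $\K$ be any field, and let $A,B\subseteq\K$ have size $n\geq n_0$. If $A$ and $B$ are both arithmetic progressions, then
$$|\cS(A,B)|=\min\left\{p,\binom{n+1}{3}+1\right\}.$$
In all other cases,
$$|\cS(A,B)|\geq\min\left\{p,\binom{n+1}{3}+n\right\}.$$
\end{theorem}

In characteristic $0$, therefore, the minimum of $|\cS(A,B)|$ is exactly $\binom{n+1}{3}+1$, and only pairs of arithmetic progressions attain it. The second bound is also sharp, as $A=\{1,\ldots,n-1,n+1\}$ and $B=[n]$ show. Some lower bound on $n$ is needed: we have $\cS([3],[3])=\{10,11,13,14\}$, and the set $A=B=\{\pm1,\pm i\}\subseteq\mathbb C$ gives only the nine values $0,\pm2,\pm2i,\pm4,\pm4i$. Our $n_0$ is effective but large, and we do not determine the minimum for $n<n_0$.

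The proof of Theorem~\ref{thm:main} begins with dense sets of integers (Section~\ref{sec:integers}), for which we show that $\cS(A,B)$ contains an interval of the required length. As in \cite{CDK,Poh}, we produce twisted dot products from disjoint transpositions.

We then turn to arbitrary fields (Section~\ref{sec:growth}). The arguments of \cite{CDK,Poh} rely on the order and the geometry of $\mathbb R$. In their place we use a greedy procedure in the manner of Erd\H{o}s and Heilbronn \cite{EH} and Olson \cite{Ols}, driven by a sum-product estimate of Bourgain \cite{Bou}. This procedure works equally well for the sets
$$\cS(A_1,\ldots,A_d):=\left\{\sum_{i=1}^n a_{1,\pi_1(i)}\cdots a_{d,\pi_d(i)}:\pi_1,\ldots,\pi_d\in\mathfrak S_n\right\},$$
where $A_k=\{a_{k,1},\ldots,a_{k,n}\}$. It yields the following theorem, which proves the conjecture made at the end of \cite[Section~2]{CDK}. The example $A_1=\cdots=A_d=[n]$ shows that the exponent is best possible.

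\begin{theorem}\label{thm:multi}
For each $d\geq2$ there is a constant $c_d>0$ such that
$$|\cS(A_1,\ldots,A_d)|\geq\min\{p,c_dn^{d+1}\}$$
for every field $\K$, every $n\geq1$, and all $n$-element sets $A_1,\ldots,A_d\subseteq\K$.
\end{theorem}

Combined with a classical theorem of Freiman, the same procedure gives an inverse theorem covering the whole cubic range. (See \cite{CDK2} for inverse theorems about sets with few subset sums.)

\begin{theorem}\label{thm:inverse}
For all $C\geq1$ and $0<\eps\leq1/2$ there are integers $L,n_1$ with the following property. If $A,B\subseteq\K$ have size $n\geq n_1$ and $|\cS(A,B)|<\min\{p,Cn^3\}$, then each of $A,B$ has at least $(1-\eps)n$ elements in an arithmetic progression with at most $Ln$ terms.
\end{theorem}

In Section~\ref{sec:final} we use Theorem~\ref{thm:inverse} to reduce Theorem~\ref{thm:main} to the integer case.

\section{Integers}\label{sec:integers}

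We start with two observations that are valid in any field. First, applying invertible affine maps to $A$ and to $B$ changes $\cS(A,B)$ by an invertible affine map. Second, define a \emph{switch} to be a pair of two-element sets $\{a,a'\}\subseteq A$ and $\{b,b'\}\subseteq B$. The two ways of matching these sets give sums that differ by the \emph{increment} $(a-a')(b-b')$, whose sign we may choose freely. Suppose that $A'\subseteq A$ and $B'\subseteq B$ have equal size, and that $z_1,\ldots,z_r$ are the increments of pairwise disjoint switches that avoid $A'$ and $B'$. Matching any leftover elements in a fixed way, we see that
\begin{equation}\label{eq:switch}
\cS(A,B)\text{ contains a translate of }\cS(A',B')+\{0,z_1\}+\cdots+\{0,z_r\}.
\end{equation}

For the rest of this section, $A=\{a_1<\cdots<a_n\}$ and $B=\{b_1<\cdots<b_n\}$ are sets of integers. An \emph{interval} is a set of consecutive integers, and its \emph{length} is its diameter. Let $I(A,B)$ be the greatest length of an interval contained in $\cS(A,B)$.

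\subsection{Nested switches}

The \emph{nested switches} of $(A,B)$ are the switches $\{a_i,a_{n+1-i}\},\{b_i,b_{n+1-i}\}$ for $1\leq i\leq n/2$. Let $w(A,B)$ be the sum of their positive increments. Then
\begin{equation}\label{eq:width}
w(A,B)=\sum_{i\leq n/2}(a_{n+1-i}-a_i)(b_{n+1-i}-b_i)\geq\sum_{i\leq n/2}(n+1-2i)^2=\binom{n+1}{3},
\end{equation}
and the rearrangement inequality shows that $w(A,B)=\diam\cS(A,B)$.

We will need a refinement of \eqref{eq:width}. Given $2\leq m\leq n$ with $m\equiv n\pmod2$, the \emph{central blocks} $A^\circ,B^\circ$ of size $m$ are obtained from $A,B$ by deleting the $(n-m)/2$ smallest and the $(n-m)/2$ largest elements. Their total number of \emph{holes} is
$$h:=\diam A^\circ+\diam B^\circ-2(m-1).$$
For $i\leq(n-m)/2$, the $i$-th nested switch has increment at least $(n+1-2i)^2+h(n+1-2i)$. Summing over these $i$ gives
\begin{equation}\label{eq:outer}
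w(A,B)-w(A^\circ,B^\circ)=w(A\setminus A^\circ,B\setminus B^\circ)\geq\binom{n+1}{3}-\binom{m+1}{3}+\frac{h(n^2-m^2)}{4}.
\end{equation}
Applying \eqref{eq:width} to the central blocks, we conclude that
\begin{equation}\label{eq:holes}
w(A,B)\geq\binom{n+1}{3}+\frac{h(n^2-m^2)}{4}.
\end{equation}

Nested switches can be used to lengthen any interval that is already moderately long.

\begin{lemma}\label{lem:extend}
If $A'\subseteq A$ and $B'\subseteq B$ have equal size and $I(A',B')+1\geq\diam A\cdot\diam B$, then
$$I(A,B)\geq I(A',B')+w(A\setminus A',B\setminus B').$$
\end{lemma}

\begin{proof}
If $J$ is an interval of length $H$ and $|z|\leq H+1$, then $J+\{0,z\}$ is an interval of length $H+|z|$. Now apply \eqref{eq:switch} with the nested switches of $(A\setminus A',B\setminus B')$, whose increments are at most $\diam A\cdot\diam B$.
\end{proof}

\subsection{Finding a first interval}

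The next fact is known (see \cite{SU} and \cite{OEIS}), and we include its short proof.

\begin{lemma}\label{lem:AP}
For $n\geq4$, the set $\cS([n],[n])$ is an interval of length $\binom{n+1}{3}$.
\end{lemma}

\begin{proof}
The set has diameter $\binom{n+1}{3}$, and replacing $\pi$ by $n+1-\pi$ shows that it is symmetric about its midpoint. For $n=4$, the midpoint is $25$, and the permutations $2413$, $3214$, $2314$, $2143$, $2134$, $1234$ give $25,\ldots,30$. For $n\geq5$, the permutations fixing $n$ give, by induction, the top $\binom n3+1$ integers of the range. By symmetry we also get the bottom $\binom n3+1$ integers. These cover the range because $\binom n3\geq\binom n2$.
\end{proof}

For a positive integer $L$ and a real $0<\delta\leq1/2$, call an $n$-element set of integers \emph{$(L,\delta)$-regular} if its diameter is at most $Ln$ and, for each $q\geq2$, every residue class modulo $q$ misses at least $\delta n$ of its elements. For regular sets, a logarithmic number of switches is enough to start the process in Lemma~\ref{lem:extend}.

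\begin{lemma}\label{lem:approx}
If $A$ and $B$ are $(L,\delta)$-regular, then $I(A,B)\geq w(A,B)-O_{L,\delta}(n^2\log n)$.
\end{lemma}

\begin{proof}
We may assume that $n$ is large in terms of $L$ and $\delta$. Call a nonzero integer a \emph{popular difference} of $A$ if it equals $a-a'$ for at least $\delta n/(4L)$ pairs $(a,a')\in A^2$. We claim that every integer $u$ with $|u|\leq2Ln$ is a sum of at most $32L$ popular differences.

Let $X=-X$ be the set of popular differences. The unpopular nonzero differences account for at most $\delta n^2/2$ pairs. For each $q\geq2$, at least $\delta n^2$ pairs are incongruent modulo $q$, so $\gcd X=1$. Since each difference arises from at most $n$ pairs, we also have $|X|\geq n-1-\delta n/2\geq n/2$. Thus $X$ has at least $n/4$ positive elements, and $M:=\max X$ satisfies $n/4\leq M\leq Ln$. The image of $X$ in $\Z/M\Z$ is a symmetric generating set that contains $0$ and has at least $n/4\geq M/(4L)$ elements. Along a shortest path in the associated Cayley graph, the closed neighborhoods of every third vertex are pairwise disjoint, so this graph has diameter less than $12L$. Hence $u=x_1+\cdots+x_t+kM$ with $t\leq12L$ and $x_1,\ldots,x_t\in X$. Here $|k|\leq2Ln/M+t\leq20L$, and the claim follows because $\pm M\in X$. The same claim holds for $B$.

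Define $r$ by $2^r\leq L^2n^2<2^{r+1}$. For $0\leq i\leq r$, the number $2^i$ is a product of two positive integers that are at most $2Ln$. It is therefore a sum of at most $(32L)^2$ products $xy$, where $x$ is a popular difference of $A$ and $y$ is a popular difference of $B$. Altogether we have listed $O_L(\log n)$ products, with multiplicity. Each popular difference has $\Omega_{L,\delta}(n)$ representations, and each element occurs in at most two of them, so we can greedily choose pairwise disjoint switches having these products as their increments. Let $A'$ and $B'$ be the sets of elements used. The subset sums of the increments include $0,1,\ldots,2^{r+1}-1$, so $I(A',B')+1>L^2n^2$. Lemma~\ref{lem:extend} now gives $I(A,B)\geq w(A\setminus A',B\setminus B')$.

Finally, fix a bijection $A'\to B'$. Any bijection $A\to B$ can be made to agree with it on $A'$ by at most $|A'|$ transpositions, each of which changes the dot product by at most $L^2n^2$. Doing this to the two bijections that give the extreme values of $\cS(A,B)$ shows that
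$$w(A\setminus A',B\setminus B')\geq w(A,B)-2|A'|L^2n^2.$$
Since $|A'|=O_L(\log n)$, the lemma follows.
\end{proof}

\subsection{The exact bound for regular sets}

To remove the error term from Lemma~\ref{lem:approx}, we look at a small central block. Either the first interval can be found there at little or no cost, or the block has so many holes that they pay for the error term.

\begin{proposition}\label{prop:exact}
Let $A$ and $B$ be $(L,\delta)$-regular, with $n$ sufficiently large in terms of $L$ and $\delta$. Then $I(A,B)\geq\binom{n+1}{3}$. Moreover, $I(A,B)\geq\binom{n+1}{3}+n-1$ unless $A$ and $B$ are both intervals.
\end{proposition}

\begin{proof}
Choose $m=n^{3/4}+O(1)$ with $m\equiv n\pmod2$. Let $A^\circ,B^\circ$ be the central blocks of size $m$, and let $h$ be their number of holes. Note that $(n^2-m^2)/4\geq n^2/5$.

\medskip
\noindent{\bf Case 1.} Suppose that $h=0$. By Lemma~\ref{lem:AP}, we have $I(A^\circ,B^\circ)=w(A^\circ,B^\circ)=\binom{m+1}{3}>L^2n^2$. Lemma~\ref{lem:extend} then gives $I(A,B)\geq w(A,B)\geq\binom{n+1}{3}$. If $A$ or $B$ is not an interval, then the first nested switch has increment at least $n(n-1)$, which improves \eqref{eq:width} by $n-1$.

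\medskip
\noindent{\bf Case 2.} Suppose that $1\leq h\leq m/3$. Each central block has diameter at most $4m/3$, so it has at most $2m/3+1\leq3m/4$ elements in any residue class modulo $q\geq2$. Hence both blocks are $(2,1/4)$-regular, and Lemma~\ref{lem:approx} gives
$$I(A^\circ,B^\circ)\geq\binom{m+1}{3}-O(m^2\log m)>L^2n^2.$$
By Lemma~\ref{lem:extend} and \eqref{eq:outer},
$$I(A,B)\geq\binom{n+1}{3}+\frac{n^2}{5}-O(n^{3/2}\log n)\geq\binom{n+1}{3}+n.$$

\medskip
\noindent{\bf Case 3.} Suppose that $h>m/3$. We apply Lemma~\ref{lem:approx} to $A$ and $B$ themselves. Together with \eqref{eq:holes}, it gives
\[I(A,B)\geq\binom{n+1}{3}+\frac{mn^2}{15}-O_{L,\delta}(n^2\log n)\geq\binom{n+1}{3}+n.\qedhere\]
\end{proof}

\section{Growth in Arbitrary Fields}\label{sec:growth}

This section contains the proofs of Theorems~\ref{thm:multi} and~\ref{thm:inverse}. For $X,Y\subseteq\K$, we write $XY$ for the product set, $kX$ for the $k$-fold sumset, and $\eta\cdot X$ for the dilate of $X$ by $\eta$. Every nontrivial additive subgroup of $\K$ has at least $p$ elements, so Kneser's theorem (see \cite[Chapter~4]{Nat}) gives the Cauchy--Davenport inequality
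\begin{equation}\label{eq:CD}
|X+Y|\geq\min\{p,|X|+|Y|-1\}
\end{equation}
for all finite nonempty $X,Y\subseteq\K$.

\subsection{Sums of increments}

For prime fields, the following estimate is due, up to its exact form, to Bourgain \cite{Bou}, who built on work of Glibichuk and Konyagin \cite{GK}. Pohoata \cite{Poh} uses a real analogue. We need it in every field, so we give a proof, which uses the method of \cite{Bou,GK}.

\begin{lemma}\label{lem:bourgain}
Let $X,Y\subseteq\K$ be finite sets with at least two elements each, and let $D:=(X-X)(Y-Y)$. Then $|5D|\geq\frac12\min\{|X||Y|,p\}$.
\end{lemma}

\begin{proof}
After dilating $Y$, we may assume that $X-X$ and $Y-Y$ share a nonzero element. Let $W:=X+Y$, let $c\in W$ have the largest number of representations as $x+y$, and let $Z:=X\cap(c-Y)$. Then $|Z|\geq2$ and $N:=|W||Z|\geq|X||Y|$. Since $Z-Z\subseteq(X-X)\cap(Y-Y)$, we have
$$(W-W)(Z-Z)\subseteq2D\qquad\text{and}\qquad(Z-Z)(Z-Z)\subseteq D.$$
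Let $R$ be the set of ratios $u/v$ with $u\in W-W$ and $0\neq v\in Z-Z$. If $\eta=u/v+1\in R+1$, then
$$v\cdot(W+\eta\cdot Z)\subseteq v\cdot W+u\cdot Z+v\cdot Z,$$
and the right-hand side lies in a translate of $5D$. Thus $|5D|\geq|W+\eta\cdot Z|$ for every $\eta\in R+1$.

If some $\eta\in R+1$ lies outside $R$, then $|W+\eta\cdot Z|=N$, and we are done. Otherwise, as $R$ is finite and contains $0$, we have $p<\infty$ and $\F_p\subseteq R+1$. The equation $w_1+\eta z_1=w_2+\eta z_2$ has at most $pN+N^2$ solutions with $\eta\in\F_p$, $w_1,w_2\in W$, and $z_1,z_2\in Z$. Hence some $\eta\in\F_p$ occurs in at most $N+N^2/p$ solutions. For this $\eta$, the Cauchy--Schwarz inequality gives $|W+\eta\cdot Z|\geq N^2/(N+N^2/p)\geq\frac12\min\{N,p\}$.
\end{proof}

Let $d\geq2$, and let $A_1,\ldots,A_d\subseteq\K$ have a common size $n\geq3$. Define $E=E(A_1,\ldots,A_d)$ to be the union of the sets $\cS(P_1,\ldots,P_d)-\cS(P_1,\ldots,P_d)$ over all choices of two-element subsets $P_k\subseteq A_k$. This set is symmetric and contains $0$. For $d=2$ it equals $(A_1-A_1)(A_2-A_2)$.

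\begin{lemma}\label{lem:increments}
We have $E\neq\{0\}$ and $|20^{d-1}E|\geq2^{1-d}\min\{n^d,p\}$.
\end{lemma}

\begin{proof}
Put $D_k:=(A_1-A_1)\cdots(A_k-A_k)$. We first show that $D_d\subseteq2^{d-1}E$, which implies that $E\neq\{0\}$. Take $a_k,a_k'\in A_k$ for each $k$, and let $u=a_2\cdots a_d$ and $u'=a_2'\cdots a_d'$. If $a_k\neq a_k'$ for all $k\geq2$, then
$$(a_1-a_1')(u-u')=(a_1u+a_1'u')-(a_1'u+a_1u')\in E.$$
In general, we can compare both $u$ and $u'$ with a product $a_2''\cdots a_d''$ in which $a_k''\in A_k\setminus\{a_k,a_k'\}$, and this gives $(a_1-a_1')(u-u')\in2E$. Every element of $(A_2-A_2)\cdots(A_d-A_d)$ expands as a sum of $2^{d-2}$ differences of the form $u-u'$, so the inclusion follows.

Next, we have $|D_1|\geq n$. Applying Lemma~\ref{lem:bourgain} with $X=10^{k-1}D_k$ and $Y=A_{k+1}$ gives
$$|10^kD_{k+1}|\geq\tfrac12\min\{n|10^{k-1}D_k|,p\}.$$
By induction, $|10^{d-1}D_d|\geq2^{1-d}\min\{n^d,p\}$, and $10^{d-1}D_d\subseteq20^{d-1}E$.
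\end{proof}

\subsection{The greedy procedure}

The next lemma is a variant of the translation argument of \cite{EH,Ols}.

\begin{lemma}\label{lem:translate}
Let $E\subseteq\K$ be a finite set containing $0$ and a nonzero element, let $T\subseteq\K$ be a finite set with $1\leq|T|\leq p/2$, and let $j$ be a positive integer. Then some $x\in E$ satisfies
$$|(T+x)\setminus T|\geq\frac{\min\{|T|,|jE|\}}{16j}.$$
\end{lemma}

\begin{proof}
The function $x\mapsto|(T+x)\setminus T|$ is subadditive. Let $\lambda$ be its maximum on $E$, which is positive because $|T|<p$. We may assume that $\lambda<|T|/(2j)$, so that $k:=\lfloor|T|/(2j\lambda)\rfloor\geq|T|/(4j\lambda)$. By subadditivity, $|T\cap(T+x)|\geq|T|/2$ for every $x\in kjE$, and the inequality is strict for $x=0$. Since $\sum_{x\in\K}|T\cap(T+x)|=|T|^2$, it follows that $|kjE|<2|T|\leq p$. Repeated use of \eqref{eq:CD} now gives $2|T|>k(|jE|-1)\geq k|jE|/2$. Hence $|jE|<4|T|/k\leq16j\lambda$.
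\end{proof}

\begin{proposition}\label{prop:greedy}
Let $A_1,\ldots,A_d\subseteq\K$ have size $n$. Let $j,m$ be positive integers and $Q>0$ a real number, with $n-8m\geq3$ and $m\geq32j\log Q$. Suppose that $|jE(A_1',\ldots,A_d')|\geq Q$ whenever the subsets $A_k'\subseteq A_k$ have a common size that is at least $n-8m$. Then
$$|\cS(A_1,\ldots,A_d)|\geq\min\left\{p,\frac{mQ}{16j}\right\}.$$
\end{proposition}

\begin{proof}
Start with $T=\{0\}$, and perform the following step $2m$ times, stopping early if $|T|>p/2$. Let $A_1',\ldots,A_d'$ be the sets of unused elements, let $x\in E(A_1',\ldots,A_d')$ be given by Lemma~\ref{lem:translate}, and replace $T$ by $T+\{0,x\}$. Then mark as used some two-element sets $P_k\subseteq A_k'$ that give rise to $x$.

Each step increases $|T|$ by at least $\min\{|T|,Q\}/(16j)$. Suppose that we do not stop early. Since $(1+1/(16j))^m\geq e^{m/(32j)}\geq Q$, we have $|T|\geq Q$ after $m$ steps, and hence $|T|\geq mQ/(16j)$ after $2m$ steps. So in any event the final set satisfies $|T|>p/2$ or $|T|\geq mQ/(16j)$.

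Run the procedure a second time on the unused elements to obtain another such set $T'$. The two runs use at most $8m$ elements of each $A_k$. As in \eqref{eq:switch}, the set $\cS(A_1,\ldots,A_d)$ contains a translate of $T+T'$. Either one of $T,T'$ has at least $mQ/(16j)$ elements, or both have more than $p/2$ elements. In the latter case $|T+T'|\geq p$ by \eqref{eq:CD}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
By decreasing $c_d$, we may assume that $n$ is large in terms of $d$. Lemma~\ref{lem:increments} allows us to apply Proposition~\ref{prop:greedy} with $j=20^{d-1}$, $m=\lfloor n/16\rfloor$, and $Q=2^{1-d}\min\{(n/2)^d,p\}$. Then $mQ/(16j)=\Omega_d(n\min\{n^d,p\})$, which is at least $\min\{p,c_dn^{d+1}\}$ for a suitable $c_d>0$ and all large $n$.
\end{proof}

\subsection{The inverse theorem}

We will use Freiman's $2.4$-theorem in the following form.

\begin{theorem}[Freiman; see {\cite[Chapter~2]{Nat}}]\label{thm:freiman}
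Let $q$ be a prime, and let $Y\subseteq\F_q$ be a nonempty set with $|Y|<q/35$ and $|2Y|\leq2.4|Y|-3$. Then $Y$ lies in an arithmetic progression with at most $|2Y|-|Y|+1$ terms.
\end{theorem}

A standard projection argument transfers it to other fields.

\begin{lemma}\label{lem:freiman}
Let $Y\subseteq\K$ be a finite set with $|Y|\geq100$, $|2Y|\leq2.1|Y|$, and $|2Y|^2<p$. Then $Y$ lies in an arithmetic progression with at most $2|Y|$ terms.
\end{lemma}

\begin{proof}
Let $G$ be the additive group generated by $Y$. There are a prime $q>|2Y|^2$ and a homomorphism $\phi\colon G\to\F_q$ that is injective on $2Y$. Indeed, if $p<\infty$, take $q=p$: a random linear functional on $G$ kills each nonzero element of $2Y-2Y$ with probability $1/p$, and there are fewer than $p$ such elements. If $p=\infty$, then $G\cong\Z^r$, and we first reduce modulo a sufficiently large prime $q$.

The map $\phi$ is also injective on $Y$. By Theorem~\ref{thm:freiman}, $\phi(Y)$ lies in a progression with $N\leq1.11|Y|$ terms. Recording positions in this progression, we can write $Y=\{y_u:u\in U\}$, where $U\subseteq[N]$ and $|U|\geq0.9N$. Since $\phi$ is injective on $2Y$, the difference $y_u-y_{u'}$ depends only on $u-u'$; call it $\Delta(u-u')$. For each $1\leq t\leq N/2$ there is some $u$ with $u,u+t,u+t+1\in U$, because there are at least $N/2-1$ candidates $u\in[N-t-1]$ and at most $0.3N$ of them fail. Hence $\Delta(t+1)=\Delta(t)+\Delta(1)$, and so $\Delta(t)=t\Delta(1)$ for $1\leq t\leq N/2$. Consecutive elements of $U$ differ by at most $N/2$, so $y_u$ is an affine function of $u$.
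\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inverse}]
Since $|\cS(A,B)|<p$, Theorem~\ref{thm:multi} shows that $p>c_2n^3$. Set $\kappa:=3000C/\eps$, choose a positive integer $s$ with $1.05^s\geq2\kappa$, and set $\ell:=2^s$. Assume that $n$ is large in terms of $C$ and $\eps$.

We claim that some $A'\subseteq A$ with $|A'|\geq(1-\eps)n$ satisfies $|\ell A'|\leq\kappa\ell n$. Suppose not, and let $A'\subseteq A$ and $B'\subseteq B$ have a common size that is at least $(1-\eps)n$. We have $(\ell A'-\ell A')(B'-B')\subseteq\ell E(A',B')$, so Lemma~\ref{lem:bourgain} gives
$$|5\ell E(A',B')|\geq\tfrac12\min\{\kappa\ell n^2/2,p\}=\kappa\ell n^2/4.$$
Now Proposition~\ref{prop:greedy}, with $j=5\ell$, $Q=\kappa\ell n^2/4$, and $m=\lfloor\eps n/8\rfloor\geq\eps n/9$, yields
$$|\cS(A,B)|\geq\min\{p,\eps\kappa n^3/2880\}\geq\min\{p,Cn^3\}.$$
This contradiction proves the claim.

The set $A'$ from the claim satisfies $|2^sA'|\leq2\kappa\ell|A'|\leq2.1^s|A'|$. Hence there is some $0\leq i<s$ for which $Y:=2^iA'$ satisfies $|2Y|\leq2.1|Y|$. We have $|2Y|^2\leq(\kappa\ell n)^2<p$, so Lemma~\ref{lem:freiman} places $Y$ in a progression with at most $2\kappa\ell n$ terms. Since $Y$ contains a translate of $A'$, this proves the statement for $A$. The statement for $B$ follows by symmetry.
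\end{proof}

\section{From Integers to Arbitrary Fields}\label{sec:final}

We now prove Theorem~\ref{thm:main}. An interval of length $H$ has exactly $\min\{p,H+1\}$ images in $\K$. The assertion about arithmetic progressions therefore follows from Lemma~\ref{lem:AP} and affine invariance. For the other assertion, we assume that $n$ is large and that
\begin{equation}\label{eq:assume}
|\cS(A,B)|<\min\left\{p,\binom{n+1}{3}+n\right\},
\end{equation}
and we show that $A$ and $B$ are arithmetic progressions.

By Theorem~\ref{thm:multi}, we have $p>c_2n^3$. We may therefore identify integers of absolute value $O(n^2)$ with their images in $\K$. Suppose that $A'\subseteq A$ and $B'\subseteq B$ are sets of such integers and have equal size. We always compute $I(A',B')$ and $w(A',B')$ in $\Z$. Then \eqref{eq:switch} and \eqref{eq:assume} imply that
\begin{equation}\label{eq:short}
I(A',B')<\binom{n+1}{3}+n-1.
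\end{equation}

\subsection{Most elements lie in one interval}

Apply Theorem~\ref{thm:inverse} with $C=1$ and $\eps=10^{-5}$. After affine changes of $A$ and $B$, we obtain sets of integers $A'\subseteq A$ and $B'\subseteq B$ that are contained in $[0,Ln]$ and have a common size that is at least $(1-\eps)n$. Choose an integer $t$ with $2^t>4L^2$, and put $\delta:=\eps/t$.

We make $A'$ and $B'$ regular as follows. Suppose that some residue class modulo some $q\geq2$ misses fewer than $\delta|A'|$ elements of $A'$. Delete those elements from $A'$, and delete equally many elements from $B'$. Then apply the map $x\mapsto(x-\min A')/q$ to both $A'$ and $A$; this is legitimate because $q\leq Ln<p$. We allow the same operation with the roles of the two sets exchanged, and we continue for as long as possible. Each operation at least halves $\diam A'\cdot\diam B'$. This product starts at no more than $L^2n^2$. During the first $t$ operations the sets keep at least $(1-2\eps)n$ elements, so the product stays above $n^2/4$. Hence the process ends after fewer than $t$ operations, with $(2L,\delta)$-regular sets $A',B'$ of a common size $N\geq(1-2\eps)n$.

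We have $\binom{n+1}{3}-\binom{N+1}{3}\leq(n-N)\binom n2\leq\eps n^3$. So Lemma~\ref{lem:approx} and \eqref{eq:short} give
$$w(A',B')\leq\binom{n+1}{3}+O(n^2\log n)\leq\binom{N+1}{3}+2\eps n^3.$$
Let $m$ be the least integer with $m\geq0.99n$ and $m\equiv N\pmod2$, so that $(N^2-m^2)/4\geq0.004n^2$. By \eqref{eq:holes}, the central blocks of $A',B'$ of size $m$ have at most $2\eps n/0.004=0.005n$ holes. Each of these blocks therefore has diameter less than $n$. After translating $A$ and $B$, we may assume that
$$|A\cap[n]|\geq0.99n\qquad\text{and}\qquad|B\cap[n]|\geq0.99n.$$

\subsection{The remaining elements}

Call an element of $A$ or of $B$ an \emph{outlier} if it is not an integer in $[-6n,6n]$. Let $r\leq0.02n$ be the number of outliers of $A$ plus the number of outliers of $B$. We claim that there are $r$ pairwise disjoint switches, one containing each outlier, such that the other three entries of each switch lie in $[n]$ and no increment is an integer in $[-2n^2,2n^2]$.

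We choose these switches one at a time. At every stage, each of $A\cap[n]$ and $B\cap[n]$ has at least $0.95n$ unused elements. Consider an outlier $a\in A$; outliers of $B$ are handled symmetrically. Pick an unused $a'\in A\cap[n]$. Every integer $1\leq k\leq n/2$ is a difference of two unused elements of $B\cap[n]$, since the set of these elements and its translate by $k$ both lie in $[n+k]$ and must intersect. So it is enough to find such a $k$ for which $k(a-a')$ is not an integer in $[-2n^2,2n^2]$. Suppose instead that $k(a-a')$ is the image of an integer $u_k\in[-2n^2,2n^2]$ for each $1\leq k\leq n/2$. The integers $u_{k+1}-u_k-u_1$ vanish in $\K$ and have absolute value at most $6n^2<p$, so they are zero. Thus $u_k=ku_1$, and $|u_1|\leq2n^2/\lfloor n/2\rfloor\leq5n$. But then $a=a'+u_1$ is not an outlier. This proves the claim.

Let $z_1,\ldots,z_r$ be the increments of the chosen switches, and let $A^*,B^*$ be the sets of unused elements. These are sets of $n-2r\geq0.96n$ integers in $[-6n,6n]$, and each contains at least $0.95n$ elements of $[n]$. A residue class modulo $q\geq2$ contains at most $(n+1)/2$ elements of $[n]$, so $A^*$ and $B^*$ are $(13,0.4)$-regular. There are two cases.

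\medskip
\noindent{\bf Case 1.} Suppose that $r=0$. Then $A=A^*$ and $B=B^*$. By Proposition~\ref{prop:exact} and \eqref{eq:short}, both sets are intervals. Undoing the affine changes, we find that the original sets are arithmetic progressions, as required.

\medskip
\noindent{\bf Case 2.} Suppose that $r\geq1$. We will contradict \eqref{eq:assume}. Put $H:=\binom{n-2r+1}{3}\geq0.14n^3$, and let $J$ be the image of $\{0,1,\ldots,H\}$ in $\K$. By Proposition~\ref{prop:exact} and \eqref{eq:switch}, the set $\cS(A,B)$ contains a translate of
\begin{equation}\label{eq:last}
J+\{0,z_1\}+\cdots+\{0,z_r\}.
\end{equation}
In particular $|J|<p$, so $|J|=H+1$. If some $z_i$ lies outside $J-J$, then $J$ and $J+z_i$ are disjoint. This gives $|\cS(A,B)|\geq0.28n^3$, contrary to \eqref{eq:assume}. So each $z_i$ is the image of an integer whose absolute value is at most $H$ and, by the claim, greater than $2n^2$. It follows that \eqref{eq:last} is the image of an interval of length at least
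$$H+2rn^2\geq\binom{n+1}{3}-2r\binom n2+2rn^2\geq\binom{n+1}{3}+n^2.$$
This also contradicts \eqref{eq:assume}, and Theorem~\ref{thm:main} is proved.

\begin{remark}
The examples in the introduction show that the bound $\min\{p,\binom{n+1}{3}+1\}$ can fail for $n=3$ over $\mathbb R$ and for $n=4$ over $\mathbb C$. We do not know whether it holds for every $n\geq4$ over $\mathbb R$, or for every $n\geq5$ over all fields. For $d\geq3$, the best asymptotic constant in Theorem~\ref{thm:multi} also remains to be determined.
\end{remark}

\end{document}
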